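\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Potts zeros on planar graphs]{Zeros of the Potts Partition Function on Planar Graphs: Filling Sokal's Disc at High Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sokal proved that the $q$-plane zeros of the Potts partition function $Z(G,q,v)$ of planar graphs are dense outside the disc $|q+v|<|v|$, and asked, for the chromatic polynomial ($v=-1$), whether they are dense inside it. We prove that for every $v\neq0$ they are dense in a region $\mathcal S$ consisting of all small $q$ with $|\arg q|>C_0/\log\log(1/|q|)$. It follows that (i) no sector with vertex at the origin is free of planar chromatic zeros, and (ii) the high-temperature limit of Sokal's question has an affirmative answer: as $v\nearrow0$, the zeros fill the rescaled disc. We also prove that (iii) for each $q\in\mathcal S$ the zeros are dense in the entire $v$ plane. The proofs combine Montel's theorem with the renormalization of hierarchical graphs built from square grids. At a fixed temperature, including $v=-1$, Sokal's question remains open.
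\end{abstract}

\maketitle

\section{Introduction}

We study the set of all complex zeros of the Potts partition function $Z(G,q,v)$ as $G$ ranges over the planar graphs. Here $v$ is the temperature variable. The antiferromagnet corresponds to $-1\le v<0$, the value $v=-1$ gives the chromatic polynomial, and $v\to0$ is the limit of infinite temperature.

Sokal \cite{sokal} showed that for fixed $v\ne0$ the zeros of generalized theta graphs, which are planar, are dense in the complement of the disc
\begin{equation}\label{disc}
|q+v|<|v| .
\end{equation}
For $v=-1$ he filled in the disc with nonplanar graphs, and asked whether planar graphs suffice. Bencs, Huijben and Regts \cite{bhr1} proved that series-parallel graphs have chromatic zeros dense in $\re q>3/2$. They also proved that these graphs have no chromatic zeros other than $q=1$ in some open set containing $(0,32/27)$. Further points of the disc were reached by computer in \cite{bhr1,bhr2}, again with series-parallel graphs. We know of no earlier result producing planar chromatic zeros that tend to $0$ within an arbitrarily narrow sector about the positive axis. The positive axis itself is an obstacle, since no graph has a chromatic zero in $(0,1)$; see \cite{jackson}.

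We show that near $q=0$ planar zeros are dense everywhere outside a cusp around that axis (Theorem \ref{thm:q}). At high temperature the whole disc \eqref{disc} is near $q=0$, and the proportion of it that can be free of zeros tends to $0$ (Corollary \ref{cor:hot}). This settles the high-temperature limit of the planar density problem. It does not settle Sokal's question itself: at $v=-1$ it reduces the undecided set only near the origin.

Our starting point is the method used by Chang, Roeder and Shrock \cite{crs} for the diamond hierarchical lattice, following Chio and Roeder \cite{cr}. One follows a marked point under a renormalization group (RG) map, and zeros accumulate wherever its orbit fails to form a normal family in the parameter. As in \cite{bhr1,bpr}, we apply this principle to many RG maps at once. In a zero-free region, all effective conductances are then trapped in a lens, and the task is to show that they cannot be trapped.

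The new ingredient is an RG map in two variables, obtained from a large anisotropic square grid. It forces the sector occupied by the large conductances to be nearly symmetric about the ray of argument $0$. Planar duality forces the same sector to be nearly symmetric about the ray of argument $-\arg q$. The two requirements are incompatible unless $\arg q$ is small. The logarithm that drives this map is the one-loop term in the asymptotic freedom of spanning forests, found by Caracciolo, Jacobsen, Saleur, Sokal and Sportiello \cite{cjsss}. We derive the form of it that we need.

Sections \ref{background}--\ref{rg} introduce networks, the grid graphs and their RG transformation. Section \ref{dynamics} contains the complex dynamics. The results in the $q$ plane and the $v$ plane are stated in Sections \ref{qplane} and \ref{vplane} and proved in Section \ref{proofs}. Section \ref{conclusions} describes what is left open.

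\section{Background from Graph Theory and Statistical Physics}\label{background}

Let $G=(V,E)$ be a graph. For $A\subseteq E$, let $k(A)$ be the number of components of $(V,A)$, and let $c(A)=|A|-|V|+k(A)$ be its cycle rank. The partition function is
\begin{equation}
Z(G,q,v)=\sum_{A\subseteq E}q^{k(A)}v^{|A|}.
\end{equation}
We allow each edge its own weight $v_e=-qu_e$ and call $u_e$ its \emph{conductance}. With $u^A=\prod_{e\in A}u_e$, we have $Z=(-1)^{|V|-1}q^{|V|}T_G$, where
\begin{equation}\label{T}
T_G=\sum_{A\subseteq E}(-1)^{k(A)-1}(-q)^{c(A)}u^A .
\end{equation}
The reduction rules below are standard \cite{survey}; we record them in this normalization.

A \emph{network} is a loopless graph $N$ with distinct terminals $s,t$ such that adding an edge $st$ produces a $2$-connected planar graph. Parallel edges are allowed, and a single edge is a network. Write $T_N=C_N-D_N$, where $C_N$ collects the terms of \eqref{T} in which $A$ connects $s$ to $t$. Define
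\begin{equation}
u_N=\frac{C_N}{D_N},\qquad x_N=1-\frac1{u_N},\qquad y_N=1-qu_N ,
\end{equation}
so that $(x_N-1)(y_N-1)=q$. A single edge of weight $v$ has $x=1+q/v$ and $y=1+v$.

Substituting a network $M$ for an edge $e$ has the effect of setting $u_e=u_M$ and multiplying both $C$ and $D$ by $D_M$. In a series connection, $C$ and $C-D$ are multiplicative, hence so is $x$. In a parallel connection, $D$ and $D-qC$ are multiplicative, hence so is $y$. In particular, $n$ edges of conductance $u$ give
\begin{equation}\label{sp}
\frac{1}{1-(1-1/u)^n}\quad\text{in series},\qquad
\frac{1-(1-qu)^n}{q}\quad\text{in parallel}.
\end{equation}

Let $G$ be a connected plane graph, and give the edges of its dual $G^*$ the conductances $u_e^*=1/(qu_e)$. Passing from $A$ to the dual of its complement exchanges $k-1$ and $c$, so
\[
T_{G^*}=q^{|V|-1}\prod_{e}(qu_e)^{-1}\;T_G .
\]
Apply this to $G=N+e_0$, where $e_0=st$. In this case $T_G=(1-qu_{e_0})C_N+(u_{e_0}-1)D_N$. The dual network $N^*$ is $G^*-e_0^*$, with the ends of $e_0^*$ as terminals. For $q\ne0,1$ and nonzero conductances, comparing the dependence on $u_{e_0}$ gives
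\begin{equation}\label{dual}
D_{N^*}=\gamma\, C_N,\qquad qC_{N^*}=\gamma\, D_N\quad(\gamma\neq0),
\qquad\text{so that}\qquad u_{N^*}=\frac1{qu_N}.
\end{equation}

\section{Grid Networks and Their Hierarchical Graphs}\label{grids}

For $L\ge2$, the \emph{grid network} $N_L$ consists of $L$ internally disjoint paths of length $L$ from $s$ to $t$, drawn horizontally, together with vertical edges joining corresponding interior vertices of consecutive paths. Its interior vertices are $(i,j)$ with $1\le i\le L-1$ and $1\le j\le L$, and it has fewer than $2L^2$ edges. Horizontal edges have conductance $u$ and vertical edges have conductance $w$. We denote the effective conductance by $F_L(u,w)$, suppressing $q$.

Given networks $H_0$ and $M$, define $H_{n+1}$ by substituting $H_n$ for every horizontal edge of $N_L$ and $M$ for every vertical edge. These planar hierarchical graphs satisfy
\[
u_{H_{n+1}}=F_L(u_{H_n},u_M).
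\]
Thus $u\mapsto F_L(u,w)$ is their RG transformation, and $w=u_M$ is a parameter that we are free to choose.

The network $N_2$ is the Wheatstone bridge. At $q=0$ only forests contribute to \eqref{T}. Sorting them by whether they contain the vertical edge gives
\begin{equation}\label{bridge}
C_{N_2}=2u^2(2u-1)+4u^2w,\qquad D_{N_2}=(2u-1)^2+w(4u-1)\qquad(q=0).
\end{equation}

\section{The RG Transformation $F_L(u,w)$}\label{rg}

We expand $F_L$ for conductances that are large compared with $1$ and small compared with $1/|q|$.

\subsection{The first correction to Kirchhoff's formula}
For a connected graph $G$, let $\tau(G)$ be the sum of $u^A$ over spanning trees. Let $\tau(G)\Phi(G)$ be the same sum over spanning forests with two components. For a network $N$, let $N/st$ be the graph with the terminals identified, and put
\[
U=\frac{\tau(N)}{\tau(N/st)},\qquad
\mathcal A=1+U\bigl(\Phi(N/st)-\Phi(N)\bigr).
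\]
So $U$ is the ordinary electrical conductance. Let $h$ be the function with $h_s=0$ and $h_t=1$ that is harmonic at all other vertices. Let $\Gamma$ be the inverse of the weighted Laplacian with the rows and columns of $s,t$ removed, extended by zero.

\begin{lemma}\label{lem:oneloop}
As rational functions of the conductances,
\[
\mathcal A=\sum_{e=ab}u_e\,(h_a-h_b)^2\,(\Gamma_{aa}+\Gamma_{bb}+\Gamma_{ab}).
\]
\end{lemma}

\begin{proof}
We may take the conductances positive. We first count two-component forests in the manner of Liu and Chow \cite{liuchow}. Root $G$ at a vertex $r$, and let $\mathcal G$ be its Green function, vanishing at $r$. By the matrix-tree theorem, the forests in which a vertex $a$ lies in the tree not containing $r$ have total weight $\tau(G)\mathcal G_{aa}$. Those in which an edge $e=ab$ lies in that tree have total weight $\tau(G)u_e(\mathcal G_{aa}\mathcal G_{bb}-\mathcal G_{ab}^2)$. A tree has one more vertex than it has edges, so
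\[
\Phi(G)=\sum_a\mathcal G_{aa}-\sum_{e=ab}u_e(\mathcal G_{aa}\mathcal G_{bb}-\mathcal G_{ab}^2).
\]
For $N/st$ we have $\mathcal G=\Gamma$. For $N$ rooted at $s$ we have $\mathcal G_{ab}=\Gamma_{ab}+h_ah_b/U$. Hence
\[
\mathcal A=1-\sum_ah_a^2+\sum_{e=ab}u_e\bigl(h_a^2\Gamma_{bb}+h_b^2\Gamma_{aa}-2h_ah_b\Gamma_{ab}\bigr).
\]
At each interior vertex $a$ we have $\sum_{e=ab}u_e(\Gamma_{aa}-\Gamma_{ab})=1$, the sum being over the edges at $a$. Multiplying by $h_a^2$ and summing over $a$ gives
\[
\sum_ah_a^2-1=\sum_{e=ab}u_e\bigl(h_a^2\Gamma_{aa}+h_b^2\Gamma_{bb}-(h_a^2+h_b^2)\Gamma_{ab}\bigr).
\]
Therefore
\[
\mathcal A=\sum_a\Gamma_{aa}\sum_{e=ab}u_e(h_b^2-h_a^2)+\sum_{e=ab}u_e(h_a-h_b)^2\Gamma_{ab}.
\]
Since $h$ is harmonic at interior vertices, $h_b^2-h_a^2$ may be replaced by $(h_b-h_a)^2$ in the inner sum.
\end{proof}

Throughout, square roots are principal.

\begin{lemma}\label{lem:log}
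For $N_L$ we have $U=u$. Moreover, uniformly for $\rho=w/u$ in compact subsets of $\mathbb C\setminus(-\infty,0]$,
\[
\mathcal A=\frac{3\log L}{2\pi\sqrt\rho}+O(1).
\]
\end{lemma}

\begin{proof}
The harmonic function is $h_{(i,j)}=i/L$. So $U=u$, and only horizontal edges contribute in Lemma \ref{lem:oneloop}. Put $\alpha_j=2-2\cos(\pi j/L)$. The Laplacian on the interior vertices has eigenvalues $u\alpha_j+w\alpha_k$, with $1\le j\le L-1$ and $0\le k\le L-1$. On the same eigenvectors, the horizontal adjacency matrix has eigenvalues $2\cos(\pi j/L)$. Each interior vertex lies on two horizontal edges. Hence
\[
\mathcal A=\frac1{L^2}\sum_{j=1}^{L-1}\sum_{k=0}^{L-1}\frac{2+\cos(\pi j/L)}{\alpha_j+\rho\alpha_k}.
\]
For $\rho$ in the given compact set, $|a+\rho b|$ is at least a positive constant times $a+b$ for all $a,b\geq0$. Taylor expansion then shows that each summand equals $3L^2/(\pi^2(j^2+\rho k^2))+O(1)$. Comparison with an integral gives
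\[
\sum_{k=0}^{L-1}\frac1{j^2+\rho k^2}=\frac{\pi}{2j\sqrt\rho}+O\bigl(j^{-2}+L^{-1}\bigr).
\]
Summing over $j$ completes the proof.
\end{proof}

\subsection{A uniform expansion}
From now on we write
\[
R=|q|^{-1/3}.
\]
For $0<\delta<\pi/2$, let
\[
\mathcal R_\delta=\{u:\ R/2\le|u|\le13R,\ \ |\arg u|\le\pi/2-\delta/2\}.
\]

\begin{lemma}\label{lem:rg}
Fix $\delta$. For all sufficiently small $q\neq0$ there is an integer $L$, such that $\kappa=\frac3{2\pi}\log L$ is comparable to $\log\log(1/|q|)$, with the following property. If $u,w\in\mathcal R_\delta$, then $C_{N_L}$ and $D_{N_L}$ are nonzero and
\begin{equation}\label{rgmap}
F_L(u,w)=u+\kappa\,\frac{\sqrt u}{\sqrt w}+O(1).
\end{equation}
All implied constants depend only on $\delta$.
\end{lemma}

\begin{proof}
Write $N=N_L$, and let $n\leq L^2$ be its number of vertices. Every conductance has real part at least $c_1R$, where $c_1=c_1(\delta)>0$. A reduced Laplacian therefore has the form $X+iY$, with $X,Y$ real symmetric and $X$ positive definite. Such a matrix satisfies $|\det(X+iY)|\ge\det X$. By the matrix-tree theorem,
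\[
|\tau(N)|\ge(c_1R)^{n-1},\qquad|\tau(N/st)|\ge(c_1R)^{n-2}.
\]

A term of $C_N$ with $k(A)=1+i$ and $c(A)=j$ has $n-1-i+j$ edges. Since $|q|=R^{-3}$, its modulus is at most $(13R)^{n-1}(13R)^{-i}(13R^{-2})^j$. The same holds for a term of $D_N$ with $k(A)=2+i$, with $n-2$ in place of $n-1$. There are at most $4^{L^2}$ terms. Separating those with $(i,j)=(0,0)$ and $(1,0)$, we obtain
\[
C_N=\tau(N)\bigl(1-p+O(BR^{-2})\bigr),\qquad
D_N=\tau(N/st)\bigl(1-p'+O(BR^{-2})\bigr).
\]
Here $B=e^{bL^2}$ for some $b=b(\delta)>0$, and both
\[
p=\Phi(N)-1/U\qquad\text{and}\qquad p'=\Phi(N/st)
\]
are $O(B/R)$. The term $1/U$ removes the two-component forests that separate $s$ from $t$.

Take $L=\lfloor\sqrt{(\log R)/(2b)}\rfloor$, so that $B^2\le R$. Then $C_N$ and $D_N$ are nonzero for small $q$, and
\[
F_L(u,w)=U(1-p+p')+O(B^2/R)=U+\mathcal A+O(1).
\]
The ratio $w/u$ lies in a compact subset of $\mathbb C\setminus(-\infty,0]$ depending only on $\delta$. Now apply Lemma \ref{lem:log}.
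\end{proof}

\section{Results from Complex Dynamics}\label{dynamics}

Fix $g\ge4$. Let $\mathcal P_g$ be the class of simple bipartite planar graphs with no cycle shorter than $g$. Let $\mathcal N_g$ be the class of networks in $\mathcal P_g$ whose terminals are at even distance at least $g$. Substituting members of $\mathcal N_g$ for all the edges of any network gives a member of $\mathcal N_g$. In this section, all edges of graphs in $\mathcal P_g$ have the same weight $v$.

A \emph{parameter disc} is an open disc contained in a line $v=\text{const}$ or $q=\text{const}$ of $\mathbb C^2$, on which $q\ne0,1$ and $v\neq0$. It is \emph{zero-free} if no $Z(G,q,v)$ with $G\in\mathcal P_g$ vanishes on it. Define the lens
\[
\mathcal L_q=\{u:\ \re u\ge\tfrac12,\ \ |1-qu|\le1\}.
\]
Its two conditions say that $|x|\le1$ and $|y|\le1$.

The next lemma plays the role of the inclusion of the active locus in the zero locus in \cite{crs}. It is essentially the criterion of \cite{bhr1}, and its proof uses Sokal's theta construction \cite{sokal}.

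\begin{lemma}\label{lem:montel}
On a zero-free parameter disc $\mathbb D$, every $N\in\mathcal N_g$ satisfies $D_N\ne0$ and $u_N\in\mathcal L_q$.
\end{lemma}

\begin{proof}
Suppose that $N$ has $m$ shortest paths between its terminals, of length $d$. Then $-qu_N\sim mv^dq^{1-d}$, both as $q\to\infty$ with $v$ fixed and as $v\to0$ with $q$ fixed. Hence $x_N$ and $y_N$ are nonconstant meromorphic functions on $\mathbb D$.

Since $T_N=C_N-D_N$ does not vanish on $\mathbb D$, the functions $C_N$ and $D_N$ have no common zero there, and $y_N\ne1-q$. Two copies of $N$ in parallel form a graph $G\in\mathcal P_g$ with
\[
qT_G=(1-q)D_N^2-(D_N-qC_N)^2,
\]
so also $y_N^2\neq1-q$. Thus every $y_N$ avoids the three holomorphic functions $1-q$ and $\pm(1-q)^{1/2}$, which take distinct values at each point of $\mathbb D$. After a M\"obius change of coordinate depending holomorphically on the parameter, Montel's theorem shows that $\{y_N:N\in\mathcal N_g\}$ is a normal family. The same follows for the functions $x_N=1+q/(y_N-1)$.

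Suppose that $|x_N|>1$ somewhere on $\mathbb D$. Choose a point $z_0\in\mathbb D$, with $q$-coordinate $q_0$, at which $r=|x_N(z_0)|$ is finite and greater than $1$. Put $j$ copies of $N$ in series, and then put $n_j=\lfloor r^j/|q_0|\rfloor$ copies of the result in parallel. This network has
\[
y=f_j:=\Bigl(1+\frac q{x_N^j-1}\Bigr)^{n_j}.
\]
On the nonempty open set where $|x_N|>r$ we have $f_j\to1$. By normality and the identity theorem, $f_j\to1$ on all of $\mathbb D$. But $f_j(z_0)=e^{\zeta_j}$ with $|\zeta_j|\to1$, which is a contradiction.

So $|x_N|\le1$. Exchanging series with parallel, and $x$ with $y$, gives $|y_N|\le1$. In particular $u_N$ is finite, so $D_N\ne0$.
\end{proof}

For $q\ne0,1$, call a closed set $\Omega\subseteq\mathcal L_q$ a \emph{trap} at $q$ if:
\begin{itemize}
\item[(i)] $\Omega$ contains $1$ and $1/q$;
\item[(ii)] $u_N\in\Omega$ for every network $N$ whose edge conductances lie in $\Omega$ and for which $C_ND_N\ne0$.
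\end{itemize}
The map $u\mapsto1/(qu)$ preserves $\mathcal L_q$ and exchanges $1$ with $1/q$. By \eqref{dual}, if $\Omega$ is a trap, then so is
\[
\Omega^*=\{1/(qu):u\in\Omega\}.
\]

\begin{proposition}\label{prop:trap}
If $(q,v)$ lies in a zero-free parameter disc, then $|q+v|<|v|$ and there is a trap at $q$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the closure of $\{u_N(q,v):N\in\mathcal N_g\}$. By Lemma \ref{lem:montel}, $\Omega\subseteq\mathcal L_q$. Approximating each edge conductance by a member of $\mathcal N_g$ and substituting proves (ii), even under the weaker hypothesis $D_N\ne0$.

A path of even length $n\ge g$ has $x=(1+q/v)^n$. Hence $|1+q/v|\le1$ on the whole parameter disc, and the maximum principle makes the inequality strict. Letting $n\to\infty$ gives $1\in\Omega$.

By \eqref{sp}, $\Omega$ now contains $(1-(1-q)^n)/q$ for all $n\geq1$. We have $|1-q|\le1$ because $1\in\mathcal L_q$. If equality held, these numbers would come arbitrarily close to $0\notin\mathcal L_q$. So $|1-q|<1$, and they converge to $1/q$.
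\end{proof}

\section{Zeros in the $q$ Plane}\label{qplane}

For constants $\varepsilon_0\in(0,e^{-e})$ and $C_0>0$, let
\begin{equation}\label{S}
\mathcal S=\Bigl\{q\in\mathbb C:\ 0<|q|<\varepsilon_0,\ \ |\arg q|>\frac{C_0}{\log\log(1/|q|)}\Bigr\},
\end{equation}
where $\arg q\in(-\pi,\pi]$.

\begin{theorem}\label{thm:q}
There are absolute constants $\varepsilon_0,C_0$ such that, for every complex $v\ne0$ and every $g\geq4$, the $q$-plane zeros of $Z(G,q,v)$ with $G\in\mathcal P_g$ are dense in $\mathcal S$.
\end{theorem}

We fix these constants from now on. At zero temperature the theorem has the following consequence.

\begin{corollary}\label{cor:chrom}
For every $\varphi>0$ there is $r>0$ such that the chromatic zeros of planar graphs are dense in $\{0<|q|<r,\ |\arg q|>\varphi\}$. Hence every open sector with vertex $0$, and every open disc with $0$ on its boundary, contains planar chromatic zeros.
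\end{corollary}

At high temperature the theorem applies to all of Sokal's disc.

\begin{corollary}\label{cor:hot}
Let $-\varepsilon_0/2<v<0$. The $q$-plane zeros of $Z(G,q,v)$, for $G$ planar, are dense in the complement of the rectangle
\[
0\le\re q\le2|v|,\qquad|\im q|\le\frac{2C_0|v|}{\log\log(1/(2|v|))}.
\]
Consequently, for every nonempty open set $W\subseteq\mathbb C$ and all $v<0$ sufficiently close to $0$, some planar graph has a zero $q$ with $q/|v|\in W$.
\end{corollary}

\section{Zeros in the $v$ Plane}\label{vplane}

For fixed $q\neq0,1$, theta graphs and their duals give zeros dense in the regions $|q+v|>|v|$ and $|1+v|>1$; see \cite{sokal}. For $q\in\mathcal S$, planar graphs leave no exceptional region at all.

\begin{theorem}\label{thm:v}
For every $q\in\mathcal S$ and every $g\ge4$, the zeros of $v\mapsto Z(G,q,v)$ with $G\in\mathcal P_g$ are dense in $\mathbb C$.
\end{theorem}

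\section{Proofs of Theorems \ref{thm:q} and \ref{thm:v}}\label{proofs}

\subsection{Lemmas and setup}
Let $q\neq0$ be small, let $\Omega$ be a trap at $q$, and recall that $R=|q|^{-1/3}$. Since $1\in\mathcal L_q$, we have $|\arg q|<\pi/2$. Define
\[
\Theta(\Omega)=\{\arg u:\ u\in\Omega,\ R\le|u|\le3R\}\subset(-\pi/2,\pi/2).
\]
By \eqref{sp}, if $u\in\Omega$, then $\Omega$ contains points
\begin{equation}\label{scale}
\frac un\bigl(1+O(n/|u|)\bigr)\qquad\text{and}\qquad nu\bigl(1+O(n|qu|)\bigr),
\end{equation}
provided in each case that the quantity in the error term is small.

Taking $u=1$ and $n=\lceil2R\rceil$ in the second expression shows that the compact set $\Theta(\Omega)$ is nonempty. Let $\theta_-(\Omega)$ and $\theta_+(\Omega)$ be its minimum and maximum, and put
\[
\sigma(\Omega)=\theta_-(\Omega)+\theta_+(\Omega).
\]
In the three lemmas below, $|q|$ is assumed smaller than an absolute constant, and all implied constants are absolute.

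\begin{lemma}\label{lem:duality}
For every trap, $\sigma(\Omega)+\sigma(\Omega^*)=-2\arg q+O(1/R)$.
\end{lemma}

\begin{proof}
Let $u\in\Omega$ with $R\le|u|\le3R$. Choose an integer $n$ with $R^2/2.8\le n|u|\le R^2/1.2$. By \eqref{scale}, $\Omega$ contains a point $u'=nu(1+O(1/R))$. Then $1/(qu')\in\Omega^*$ has modulus in $[R,3R]$ and argument $-\arg q-\arg u+O(1/R)$.

So the reflection $\theta\mapsto-\arg q-\theta$ carries $\Theta(\Omega)$ to within $O(1/R)$ of $\Theta(\Omega^*)$. Since $\Omega^{**}=\Omega$, the same is true with the two sets exchanged. Thus $\theta_\pm(\Omega^*)=-\arg q-\theta_\mp(\Omega)+O(1/R)$. Add these two equations.
\end{proof}

The next lemma keeps the sector away from the poles of $F_L$. It rests on the behavior of $K_4=N_2+st$ that Royle and Sokal \cite{rs} used to disprove the Brown--Colbourn conjecture.

\begin{lemma}\label{lem:narrow}
There is an absolute constant $\delta\in(0,\pi/2)$ such that every trap satisfies
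\[
\Theta(\Omega)\subseteq[-\pi/2+\delta,\ \pi/2-\delta].
\]
\end{lemma}

\begin{proof}
Otherwise there are $q_j\to0$, traps $\Omega_j$ at $q_j$, and points $U_j\in\Omega_j$ with $|U_j|\to\infty$ and $\arg U_j\to\pm\pi/2$, for one fixed sign. Fix $\beta\in(0,2\pi)$ and put $\lfloor\beta|U_j|\rfloor$ edges of conductance $U_j$ in series. By \eqref{sp}, this gives points of $\Omega_j$ converging to
\[
\frac1{1-e^{\pm i\beta}}=\frac12\pm\frac i2\cot\frac\beta2 .
\]
Every point of the line $\re u=1/2$ has this form. Hence there are $u_j,w_j\in\Omega_j$ with
\[
u_j\to\tfrac12+2i,\qquad w_j\to\tfrac12-3i .
\]
Use these conductances in the bridge $N_2$. The functions $C_{N_2}$ and $D_{N_2}$ are polynomials in $q,u,w$, so \eqref{bridge} gives $C_{N_2}\to\frac12+19i$ and $D_{N_2}\to\frac{17}2+i$. For large $j$ their ratio belongs to $\Omega_j$. Its real part tends to $93/293<1/2$, contradicting $\Omega_j\subseteq\mathcal L_{q_j}$.
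\end{proof}

We fix this $\delta$ and take $L$ and $\kappa$ from Lemma \ref{lem:rg}. Note that $\kappa\to\infty$ and $\kappa^2/R\to0$ as $q\to0$.

\begin{lemma}\label{lem:centre}
For every trap, $\sigma(\Omega)=O(1/\kappa)$.
\end{lemma}

\begin{proof}
We first show that for any $\theta_1,\theta_2\in\Theta(\Omega)$ there is $\theta\in\Theta(\Omega)$ with
\begin{equation}\label{half}
\theta=\frac{\theta_1-\theta_2}2+O(1/\kappa).
\end{equation}
Choose $u_0,w\in\Omega$ with moduli in $[R,3R]$ and arguments $\theta_1,\theta_2$. By Lemma \ref{lem:narrow}, both lie in $\mathcal R_\delta$. Follow the marked point $u_0$ under the RG transformation:
\[
u_{n+1}=F_L(u_n,w),\qquad z_n=\sqrt{u_n}.
\]
If $u_n\in\Omega\cap\mathcal R_\delta$, then Lemma \ref{lem:rg} gives $u_{n+1}\in\Omega$. Taking square roots in \eqref{rgmap},
\[
z_{n+1}=z_n+\frac\kappa{2\sqrt w}+O\bigl(R^{-1/2}+\kappa^2R^{-3/2}\bigr)
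=z_n+\frac\kappa{2\sqrt w}+O(R^{-1/2}).
\]
Thus the RG transformation is nearly a translation in the coordinate $z$.

Let $n_*=\lfloor2\sqrt{|u_0w|}/\kappa\rfloor=O(R/\kappa)$. For $n\le n_*$, and provided that $u_0,\dots,u_{n-1}\in\mathcal R_\delta$, we obtain
\begin{equation}\label{orbit}
z_n=z_0+\frac{n\kappa}{2\sqrt w}+O(\sqrt R/\kappa).
\end{equation}
The main term lies on the segment from $z_0$ to $z_0+|z_0|e^{-i\theta_2/2}$. On this segment the argument lies between $\theta_1/2$ and $-\theta_2/2$. These two directions make an acute angle, so the modulus lies between $|z_0|$ and $2|z_0|$. The error in \eqref{orbit} has relative size $O(1/\kappa)$. Hence $u_n\in\mathcal R_\delta$ when $q$ is small, and by induction \eqref{orbit} holds for all $n\le n_*$.

At $n=n_*$ it reads
\[
z_{n_*}=2|z_0|\cos\Bigl(\frac{\theta_1+\theta_2}4\Bigr)e^{i(\theta_1-\theta_2)/4}+O(\sqrt R/\kappa).
\]
So $u_{n_*}\in\Omega$ has argument $(\theta_1-\theta_2)/2+O(1/\kappa)$ and modulus in $[3R/2,13R]$. Choose an integer $m\geq1$ with $1.2R\le|u_{n_*}|/m\le2.8R$. By \eqref{scale}, a series connection of $m$ copies has modulus in $[R,3R]$ and changes the argument by $O(1/R)$. This proves \eqref{half}.

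Now take $(\theta_1,\theta_2)=(\theta_-,\theta_+)$. Since $\theta\ge\theta_-$, equation \eqref{half} gives $\theta_-+\theta_+\le O(1/\kappa)$. Taking $(\theta_1,\theta_2)=(\theta_+,\theta_-)$ and using $\theta\le\theta_+$ gives $\theta_-+\theta_+\ge-O(1/\kappa)$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:q} and \ref{thm:v}}
Suppose that $q$ is small and that there is a trap $\Omega$ at $q$. Lemma \ref{lem:centre} applies to both $\Omega$ and $\Omega^*$. Lemma \ref{lem:duality} then gives
\[
|\arg q|=O(1/\kappa)=O\bigl(1/\log\log(1/|q|)\bigr).
\]
We can therefore choose absolute constants $\varepsilon_0,C_0$ so that there is no trap at any point of $\mathcal S$. By Proposition \ref{prop:trap}, no zero-free parameter disc contains a point $(q,v)$ with $q\in\mathcal S$. Applied to discs in lines $v=\text{const}$, this is Theorem \ref{thm:q}. Applied to discs in lines $q=\text{const}$, it is Theorem \ref{thm:v}. \qed

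\subsection{Proof of the corollaries}
Corollary \ref{cor:chrom} is the case $v=-1$ of Theorem \ref{thm:q}, since the bound on $|\arg q|$ in \eqref{S} tends to $0$ with $|q|$.

For Corollary \ref{cor:hot}, let $q\ne0,1$ have a neighborhood containing no planar zeros. Proposition \ref{prop:trap} gives $|q+v|<|v|$. Hence $0<\re q<2|v|$ and $|q|<2|v|<\varepsilon_0$. By Theorem \ref{thm:q}, $q\notin\mathcal S$, so
\[
|\im q|\le|q|\,|\arg q|\le\frac{2C_0|v|}{\log\log(1/(2|v|))}.
\]
After division by $|v|$, the rectangle shrinks to the segment $[0,2]$ as $v\nearrow0$. Every nonempty open set $W$ contains a closed disc disjoint from that segment, which gives the last assertion. \qed

\section{Conclusions}\label{conclusions}

Planar Potts zeros are dense near $q=0$ outside a cusp, at every temperature. In the high-temperature limit they fill Sokal's disc, and for $q\in\mathcal S$ they fill the whole $v$ plane. Theorems \ref{thm:q} and \ref{thm:v} hold already for bipartite planar graphs of arbitrarily large girth. By Corollary \ref{cor:chrom}, a negative answer to Sokal's question cannot come from a zero-free sector at the origin, or from a zero-free disc with the origin on its boundary.

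We have not decided whether planar zeros are dense inside the cusp, and our argument gives no information about a neighborhood of a point such as $q=1/2$. For positive real $q$, the two axes of symmetry in the proof coincide and there is no contradiction. The double logarithm comes from the crude count of terms in Lemma \ref{lem:rg}, and we do not expect it to be sharp.

\end{document}
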